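\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{OT}{Overlap Theorem}
\newtheorem*{HL}{Halving Lemma}
\newtheorem*{CC}{Conjugacy Corollary}
\newtheorem*{TT}{Toeplitz Conjugacy Theorem}
\newtheorem*{MT}{Morse Conjugacy Theorem}

\def \s {\sigma}
\def \ZZ {\mathbb Z}

\title[Conjugacy to the Morse Minimal Set]{Square Roots and
Topological Conjugacy to the Morse Minimal Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10}

\keywords{Morse minimal set, Toeplitz minimal set, topological
conjugacy, square root of the shift}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coven, Keane, and LeMasurier
that describes the systems topologically conjugate to the Morse
minimal set, and of its Toeplitz counterpart. Both rest on the fact
that the shift on these sets has no square root.
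\end{abstract}

\maketitle

\section*{Introduction}

The {\em Morse sequence}
$$0110\ 1001\ 1001\ 0110 \dots$$
is obtained from the letter $0$ by iterating the substitution
$$\mu(0) := 01, \quad \mu(1) := 10.$$
The {\em Morse minimal set} $M$ consists of the bilaterally infinite
sequences each of whose blocks appears in some $\mu^n(0)$. The {\em
Toeplitz minimal set} $T$ is obtained in the same way from
$$\tau(0) := 01, \quad \tau(1) := 00.$$
Both are minimal under the left shift $\s$ (see \cite{G63}).
Substitutions act on sequences by concatenation, the image of the
letter in place~$0$ starting in place~$0$.

Coven, Keane, and LeMasurier \cite{CKL} characterized the symbolic
minimal sets that are topologically conjugate to $(M,\s)$: their
points are concatenations of certain $2^k$-blocks, in an order
dictated by a point of~$M$. The difficulty lies in the sufficiency of
this condition. The blocks are almost arbitrary, and one must rule out
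that a point can be cut into them in two ways.

In this article we prove their theorem without examining how the
blocks can overlap. A concatenation of the prescribed kind gives a
copy of $(M,\s)$ on which a power $\s^{2^n}$ plays the role of the
shift. We remove the factors of~$2$ from the exponent one at a time.
A step can fail only if the shift on $M$ has a square root, and it has
none because a transposition is not a square. The same argument
handles~$T$, but nothing about $T$ is needed in the Morse case.

A {\em dynamical system} $(X,S)$ is a homeomorphism $S$ of a compact
metric space~$X$. An {\em embedding} of $(X,S)$ in $(X',S')$ is a
continuous, one-to-one map $H: X \to X'$ such that $HS = S'H$. Recall
that embeddings take minimal sets to minimal sets, and that two
minimal sets of the same homeomorphism are equal or disjoint.

\section*{Combinatorial Preliminaries}

An {\em overlap} is a block $BBb$ in which the nonempty block $B$
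begins with the letter~$b$. The conditions in \cite{CKL} are phrased
in terms of forbidden blocks. As is done there, we translate them by
means of the following classical result.

\begin{OT}
$M$ is the set of points of $\{0,1\}^\ZZ$ that contain no overlap.
\end{OT}

\noindent {\bf Remark.} This goes back to Thue \cite{Th12}. In the
form stated, one inclusion is in Morse and Hedlund \cite{MH44} and the
other in Gottschalk and Hedlund \cite{GH64}.

\smallskip

An {\em even square} is a nonempty block $BB$ in which $B$ has an even
number of zeros. Then $T$ is the set of points of $\{0,1\}^\ZZ$ that
contain no even square. We recall the reason from \cite{CKL}. The
formula $\pi(x)_i := x_i + x_{i+1} + 1 \bmod 2$ maps $\{0,1\}^\ZZ$
onto itself. Since $\pi\mu = \tau\pi$, it takes the Morse sequence to
the one-sided fixed point of~$\tau$, and so $\pi(M) = T$. The zeros of
$\pi(x)$ mark the changes of letter in~$x$, so $x_i \dots x_{i+2n}$ is
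an overlap exactly when $\pi(x)_i \dots \pi(x)_{i+2n-1}$ is an even
square.

\section*{Embeddings and Square Roots}

In this section $(Z,\theta)$ stands for either $(M,\mu)$ or
$(T,\tau)$.

The maps $\theta$ and $\s\theta$ embed $(Z,\s)$ in $(Z,\s^2)$. We call
their images $\theta(Z)$ and $\s\theta(Z)$ the {\em halves} of~$Z$.
The halves are $\s^2$-minimal and $\s$ interchanges them, so by
minimality their union is~$Z$. They are disjoint, since a point in
both would be $\dots 010101 \dots$ in the Morse case and
$\dots 000000 \dots$ in the Toeplitz case, and neither is allowed.
Thus
\begin{center}
\em the two halves are the only minimal sets of $(Z,\s^2)$.
\end{center}

\begin{HL}
Let $(X,S)$ be any dynamical system. If $(Z,\s)$ embeds in $(X,S^2)$,
then it embeds in $(X,S)$.
\end{HL}

\begin{proof}
Let $H$ be an embedding of $(Z,\s)$ in $(X,S^2)$. Define $K: Z \to X$
on the two halves by
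$$K(\theta u) := H(u), \qquad K(\s\theta u) := SH(u) \qquad (u \in Z).$$
The halves are disjoint and compact, so $K$ is well-defined and
continuous. The identity $K\s = SK$ holds on the first half by
definition, and on the second because
$$K(\s^2\theta u) = K(\theta\s u) = H(\s u) = S^2H(u).$$
Since $K$ is one-to-one on each half, it is an embedding unless $H(Z)$
meets $SH(Z)$.

Suppose that these two sets meet. Both are $S^2$-minimal, so they are
equal. Then $R := H^{-1}SH$ is a homeomorphism of $Z$ with $R^2 = \s$.
It commutes with $\s^2 = R^4$, and therefore permutes the minimal sets
of $(Z,\s^2)$, which are the two halves. Hence $R^2$ maps each half to
itself. But $\s$ interchanges them, a contradiction.
\end{proof}

\noindent {\bf Remark.} The extension of a map from one level of a
tower to the others, by which $K$ is defined, is standard and is used
in \cite{CKL}. The last step is the topological form of a familiar
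fact from ergodic theory, that an ergodic transformation with
eigenvalue $-1$ has no square root; compare Halmos \cite{Ha42}. The
contribution here is to use that obstruction to show that $K$ is
one-to-one.

\begin{CC}
Let $X \subseteq A^\ZZ$ be a symbolic minimal set, let $n \ge 0$, and
let $H$ be an embedding of $(Z,\s)$ in $(A^\ZZ,\s^{2^n})$ whose image
meets~$X$. Then $(X,\s)$ is topologically conjugate to $(Z,\s)$, and
every point of $X$ is a shift of a point of~$H(Z)$.
\end{CC}

\begin{proof}
The set $H^{-1}(X)$ is nonempty, closed, and $\s$-invariant, so it is
all of~$Z$. Thus $(Z,\s)$ embeds in $(X,\s^{2^n})$. By $n$
applications of the Halving Lemma it embeds in $(X,\s)$, and this
embedding is onto because $X$ is minimal. For the same reason, the
closed invariant set $\bigcup_{0 \le j < 2^n} \s^jH(Z)$ is all of~$X$.
\end{proof}

\section*{The Conjugacy Theorems}

In this section we prove the two Dynamical Characterization Theorems
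of \cite{CKL}, beginning with the one that needs less notation. For
necessity we use the fact that a topological conjugacy $\Phi$ between
symbolic systems has a local rule \cite{He69}: for some $a \ge 0$, the
letter $\Phi(x)_i$ is a fixed function of $x_{i-a} \dots x_{i+a}$.
Replacing $\Phi$ by $\s^a\Phi$, we may assume that the rule has {\em
no memory}, i.e.\ that it reads no place to the left of~$i$. In
concatenations, a decimal point precedes place~$0$.

\begin{TT}[Coven, Keane, LeMasurier]
A symbolic minimal set $(X,\s)$ is topologically conjugate to $(T,\s)$
if and only if, for some $k \ge 0$ and some $2^k$-blocks
$C_0 \ne C_1$, it contains a concatenation
$$\dots C_{u_{-1}}\,.\,C_{u_0}\,C_{u_1} \dots$$
in which $u \in \{0,1\}^\ZZ$ has no even square. In that case every
point of $X$ is a shift of such a concatenation of the same blocks.
\end{TT}

\begin{proof}
The condition on $u$ says that $u \in T$. Write $H(u)$ for the
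concatenation.

(1) Let $\Phi: T \to X$ be a topological conjugacy with no memory.
Choose $k$ so that $x_0 \dots x_{2^k-1}$ determines $\Phi(x)_0$. Since
$\tau(0)$ and $\tau(1)$ differ only in the last place, so by induction
do $\tau^k(0)$ and $\tau^k(1)$. Hence the $2^k$-block of
$\Phi\tau^k(u)$ starting in place $2^ki$ depends only on~$u_i$; call
it $C_{u_i}$. Then $H = \Phi\tau^k$ maps $T$ into~$X$, and
$C_0 \ne C_1$ because this map is one-to-one.

\smallskip

(2) Conversely, if $C_0 \ne C_1$, then $H$ is continuous and
one-to-one on~$T$, and $H\s = \s^{2^k}H$. The Conjugacy Corollary
gives both the conjugacy and the last assertion.
\end{proof}

\begin{MT}[Coven, Keane, LeMasurier]
A symbolic minimal set $(X,\s)$ is topologically conjugate to $(M,\s)$
if and only if, for some $k \ge 0$ and some $2^k$-blocks
$C_0, C_1, C_0', C_1'$ with $C_0 \ne C_1$, it contains a concatenation
$$\dots C_{u_{-1}}\,G_{-1}\,.\,C_{u_0}\,G_0\,C_{u_1}\,G_1 \dots$$
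in which
\begin{enumerate}
\item[(i)] $u \in \{0,1\}^\ZZ$ has no overlap,
\item[(ii)] $G_i$ is $C_0$, $C_1$, $C_0'$, or $C_1'$ according as
$u_iu_{i+1}$ is $11$, $00$, $10$, or~$01$.
\end{enumerate}
In that case every point of $X$ is a shift of such a concatenation of
the same blocks.
\end{MT}

\begin{proof}
Condition (i) says that $u \in M$. Write $H(u)$ for the concatenation
determined by $u$ and~(ii).

(1) Let $\Phi: M \to X$ be a topological conjugacy with no memory.
Since $\Phi^{-1}$ also has a local rule, there is an $r \ge 0$ such
that, for $x \in M$,
$$x_0 \dots x_r \text{ determines } \Phi(x)_0, \qquad
\Phi(x)_0 \dots \Phi(x)_{2r} \text{ determines } x_r.$$
Choose $k$ with $2^k > 2r$. For $v \in M$, the $2^k$-block of
$\Phi\mu^k(v)$ starting in place $2^kj$ depends only on $v_jv_{j+1}$.
Call it $C_0$, $C_1$, $C_0'$, or $C_1'$ according as $v_jv_{j+1}$ is
$01$, $10$, $00$, or~$11$.

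Now take $v = \mu(u)$, where $u \in M$. With $\bar u_i := 1 - u_i$,
$$v_{2i}v_{2i+1} = u_i\bar u_i, \qquad
v_{2i+1}v_{2i+2} = \bar u_i u_{i+1}.$$
The first pair gives the block $C_{u_i}$, and the second gives the
block $G_i$ of~(ii). Therefore $H(u) = \Phi\mu^{k+1}(u)$, which is
in~$X$.

Finally, $C_{u_0}$ covers places $0,\dots,2r$ of $\Phi\mu^{k+1}(u)$,
so it determines the letter in place $r$ of $\mu^{k+1}(u_0)$. The
blocks $\mu^{k+1}(0)$ and $\mu^{k+1}(1)$ differ in every place, so
$C_0 \ne C_1$.

\smallskip

(2) Conversely, let the four blocks be given. The map $H$ is
continuous on~$M$ and $H\s = \s^{2^{k+1}}H$. It is one-to-one, because
$C_0 \ne C_1$ and the block $C_{u_i}$ starts in place $2^{k+1}i$
of~$H(u)$. By hypothesis its image meets~$X$. The Conjugacy Corollary
gives both the conjugacy and the last assertion.
\end{proof}

\noindent {\bf Remark.} The blocks in part (1) of both proofs are
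those of \cite{CKL}. We have added the use of $\Phi^{-1}$ in choosing
$k$; a similar enlargement is made by a compactness argument in
\cite{CDKL}. Some such precaution is needed. The local rule
$00 \mapsto a$, $11 \mapsto b$, $01,10 \mapsto c$ defines a one-to-one
map on~$M$, yet with $k = 0$ it gives $C_0 = C_1$.

\smallskip

\noindent {\bf Remark.} In \cite{CKL}, part (2) is reduced to the
disjointness of $2^k$ translates of a set of concatenations. This is
argued in the Toeplitz case from the ways in which the blocks would
have to overlap, and the Morse case is sketched by reference to that
argument. Coven, Dykstra, Keane, and LeMasurier \cite{CDKL} treat all
primitive substitutions of constant length with infinite minimal sets.
They make uniqueness of the concatenation part of their condition, and
obtain its necessity from Moss\'e's recognizability theorem. The proof
above assumes no uniqueness, and all that it needs of recognizability
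is that $\dots 010101 \dots$ is not in~$M$. For the related problem of
listing the substitutions whose minimal sets are conjugate to $M$
or~$T$, see Coven, Dekking, and Keane \cite{CDK}.

\end{document}
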